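\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On commuting and central intermediate subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $r$-dimensional abelian subalgebra of the second
relative commutant of an irreducible subfactor contains the Jones
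projections of fewer than $7.372\,r^{\frac14\log_2 r}$ intermediate
subfactors. The precise bound is a sum of Gaussian binomial
coefficients, and we determine when it is attained. It also bounds the
number of overgroups of a subgroup in terms of its double cosets, and
the number of fusion subcategories in terms of the rank. We then turn to
intermediate subfactors with central Jones projection. For these, the
analogue of Wall's conjecture fails by the largest amount that our bound
allows, up to a constant. Moreover, they realize every finite lattice
with a single atom, already for hyperfinite subfactors of finite depth.
\end{abstract}

\section{Introduction}

Let $N\subset M$ be an inclusion of $II_1$ factors with finite index and
$N'\cap M=\C$, and let $N\subset M\subset M_1\subset M_2$ be its Jones
tower. The von Neumann algebras $P$ with $N\subset P\subset M$ are
factors, and they form a finite lattice (cf. \cite{Wat}). Each $P$ is
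determined by its Jones projection $e_P\in N'\cap M_1$. We count $N$ and
$M$ among the intermediate subfactors, and we put
\[
D=\dim (N'\cap M_1),\qquad k=\dim Z(N'\cap M_1).
\]
Thus $k$ is the number of distinct irreducible $N$--$N$ sectors in
$L^2(M)$.

If $H\le G$ are finite groups and $G$ acts outerly on the hyperfinite
$II_1$ factor $R$, the lattice of $R\rtimes H\subset R\rtimes G$ is the
interval $[H,G]$ in the subgroup lattice. Here $D=k$ is the number of
double cosets of $H$. F.~Xu \cite{Xl,Xg} proposed to carry two old
problems about such intervals over to subfactors.

The first problem is to count. Wall conjectured that a finite group $G$
has fewer than $|G|$ maximal subgroups, and Conjecture 1.1 of \cite{Xg}
asserts that there are fewer than $D$ maximal intermediate subfactors.
Wall's conjecture was disproved in 2012 (cf. \cite{Lub}), but it holds up
to a power: $H$ lies in $O([G:H]^{3/2})$ maximal subgroups of $G$
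\cite{LPS,LMS}. For the whole lattice of a subfactor, the bounds of
\cite{Longo} and \cite{BDLR} were recently improved to $2^{D-1}$ in
\cite{AGP}, and then in \cite{GK} to a multiple of a kissing number,
which is still exponential in $D$. For groups, Palcoux and Spiga
\cite{PS}, extending \cite{BPS,FS}, proved that an interval of index $n$
has fewer than $c\,n^{\frac14\log_2 n}$ elements. Here
\begin{equation}\label{constant}
c=\prod_{j\ge1}(1-2^{-j})^{-1}\sum_{z\in\Z}2^{-z^2}=7.3719\ldots
\end{equation}
is optimal. The parameter $D$ of Xu's conjecture is at most the index and
can be much smaller. Even for groups, the bound in terms of $D$ recorded
in \cite[Cor. 9.6]{AGP} is $2^{D-1}$.

The second problem, due to Watatani \cite{Wat}, is to decide which finite
lattices occur. Xu \cite{Xl} realized all lattices of height two with an
even number of atoms. For groups, the recent preprint \cite{OAI} shows
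that there is a finite lattice which is not an interval $[H,G]$.

For an integer $r\ge1$ define
\[
\G(r)=\sum_{d=0}^{\lfloor\log_2 r\rfloor}\ \prod_{i=0}^{d-1}
\frac{r-2^i}{2^d-2^i}.
\]
When $r=2^s$ this is the number of subspaces of $\F_2^s$. Our first
result does not involve the index.

\begin{theorem}\label{count}
Let $\B\subset N'\cap M_1$ be an abelian $*$-subalgebra of dimension $r$
which contains $1$ and $e_N$. The number of intermediate subfactors $P$
with $e_P\in\B$ is at most
\[
\G(r)<c\,r^{\frac14\log_2 r}.
\]
For $r\ge4$, the number equals $\G(r)$ if and only if $M$ is the crossed
product of $N$ by an outer action of an elementary abelian $2$-group of
order $r$.
\end{theorem}

This applies to any family of intermediate subfactors which pairwise form
commuting squares. If $N'\cap M_1$ or $M'\cap M_2$ is abelian, it bounds
the entire lattice by $\G(D)$. In particular the index in the bound
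$c\,n^{\frac14\log_2 n}$ for groups can be replaced by the number of
double cosets, with the same constant.

There is one canonical choice of $\B$, namely the center. We call $P$
\emph{central} if $e_P\in Z(N'\cap M_1)$. These are the intermediate
subfactors preserved by every $N$-bimodule map of $L^2(M)$, and each of
them is determined by the sectors it contains. They form a lattice with
at most $\G(k)$ elements. For $R\rtimes H\subset R\rtimes G$ every
intermediate subfactor is central. So both group problems have a second
extension to subfactors, in which only central intermediate subfactors
are counted. By a \emph{maximal central} intermediate subfactor we mean
one which is maximal among the central ones different from $M$.

\begin{question}\label{wallc}
Is the number of maximal central intermediate subfactors less than $D$,
or at least bounded by a polynomial in $[M:N]$?
\end{question}

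The answer is no, and we find the exact order of growth in terms of $k$
when $k$ is a power of $4$.

\begin{theorem}\label{wall}
For each $m\ge1$ there is an irreducible hyperfinite subfactor of finite
depth with $k=4^m$, $D<2k$ and $[M:N]<k^{3/2}$ which has at least
$k^{\frac14\log_2 k}$ maximal central intermediate subfactors.
\end{theorem}

By Theorem \ref{count}, this lower bound is within the factor $c$ of the
upper bound for \emph{all} central intermediate subfactors. For the
second problem we prove the following.

\begin{theorem}\label{lattice}
Let $L$ be a finite lattice. There is an irreducible hyperfinite
subfactor $N\subset M$ of finite depth whose central intermediate
subfactors other than $N$ form a lattice isomorphic to $L$. They form a
sublattice of the lattice of all intermediate subfactors.
\end{theorem}

So every finite lattice with exactly one atom is the lattice of central
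intermediate subfactors of such an inclusion. By \cite{OAI}, not all of
these lattices are intervals in finite groups.

Theorems \ref{wall} and \ref{lattice} concern central intermediate
subfactors only, and our examples also have non-central ones. We do not
decide whether the number of maximal intermediate subfactors in the sense
of \cite{Xg} is polynomially bounded, and we do not solve Watatani's
problem for the full lattice.

The proof of Theorem \ref{count} counts generating tuples, as do
\cite{BPS} and \cite{PS}. In \cite{PS} the tuples are supplied by the
growth of the index along a chain. We obtain them instead from the
minimality of a generating set, by an exchange argument modelled on
Nielsen transformations and on the subproducts of computational group
theory (cf. \cite{BCFLS}). The examples are Bisch--Haagerup subfactors
\cite{BH}, and Theorem \ref{lattice} uses the embedding theorem of
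Pudl\'ak and T\r{u}ma \cite{PT}.

In \S2 we collect what we need about sectors and Bisch--Haagerup
subfactors. Theorem \ref{count} is proved in \S3, together with a variant
which gives polynomial bounds when all relative indices are large.
Theorems \ref{wall} and \ref{lattice} are proved in \S4 and \S5. The
appendix treats groups and fusion categories directly.

\section{Preliminaries}

We refer to \cite{JS} for the basic construction and for bimodules.

\subsection{Sectors}

A sector is an isomorphism class of $N$--$N$ bimodules. For a bimodule
$X$ over two $II_1$ factors, $\dim X$ denotes its dimension as a right
module. It is additive under direct sums and multiplicative under
relative tensor products.

The algebra $N'\cap M_1$ is the algebra of $N$--$N$ bimodule
endomorphisms of $L^2(M)$. Since $M_1$ is the linear span of $Me_NM$, its
elements map $M\subset L^2(M)$ into itself. For a projection
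$p\in N'\cap M_1$ let $M(p)\subset M$ be the image of $M$ under $p$, and
put $w(p)=\dim pL^2(M)$. Then $M(p)$ is an $N$-subbimodule of $M$ which
is dense in $pL^2(M)$. For an intermediate subfactor $P$ we have
$M(e_P)=P$ and $w(e_P)=[P:N]$.

\begin{lemma}\label{nonzero}
If $p,q\in N'\cap M_1$ are nonzero projections, then $M(p)M(q)\ne0$.
\end{lemma}

\begin{proof}
Let $f\in M$ be the supremum of the range projections of the elements of
$M(q)$. For a unitary $u\in N$ we have $uM(q)=M(q)$, so $ufu^*=f$. Thus
$f$ is a nonzero projection in $N'\cap M$, and $f=1$. Hence $aM(q)=0$
implies $a=0$ for $a\in M$.
\end{proof}

\begin{lemma}\label{square}
Let $P,Q$ be intermediate subfactors with $e_Pe_Q=e_N$. Then
multiplication defines an isometric bimodule map
$L^2(P)\otimes_NL^2(Q)\to L^2(M)$. In particular
$[P:N][Q:N]\le[M:N]$.
\end{lemma}

\begin{proof}
The trace preserving expectations $E_Q$ and $E_N$ agree on $P$. So for
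$a,a'\in P$ and $b,b'\in Q$,
\[
\tr\big((a'b')^*ab\big)=\tr\big(b'^*E_Q(a'^*a)b\big)
=\tr\big(b'^*E_N(a'^*a)b\big).
\]
The right side is the inner product of $a\otimes b$ and $a'\otimes b'$.
\end{proof}

\subsection{Central intermediate subfactors}

The projection $e_P$ is central in $N'\cap M_1$ exactly when $L^2(P)$ and
$L^2(M)\ominus L^2(P)$ have no irreducible sector in common. Teruya's
normal intermediate subfactors \cite{Ter} are those for which this
condition holds both for $P$ and for its dual in $M\subset M_1$. We
impose it on one side only.

Both $M$ and $N$ are central, the latter by irreducibility. If $P$ and
$Q$ are central, then $e_{P\cap Q}=e_Pe_Q$, so $P\cap Q$ is central.
Hence the central intermediate subfactors form a lattice under inclusion.
For distinct atoms $P$ of this lattice the central projections $e_P-e_N$
are orthogonal, so there are at most $k-1$ atoms. This is the argument
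behind the observation of Jones quoted in the appendix of \cite{Xg}.

\subsection{Bisch--Haagerup subfactors}\label{bhsec}

Let $\Gamma$ be a finite group with an outer action $\alpha$ on $R$, and
let $H,K\le\Gamma$ satisfy $H\cap K=1$. By \cite{BH},
\[
N=R^H\subset M=R\rtimes K
\]
is an irreducible hyperfinite subfactor of index $|H||K|$ and of finite
depth. By the Galois correspondence (cf. \cite{ILP}), the intermediate
subfactors containing $R$ are the $R\rtimes J$ with $J\le K$. Those
contained in $R$ are the $R^{H_1}$ with $H_1\le H$.

For $g\in\Gamma$ let $L_g$ be $L^2(R)$ with the $R$--$R$ bimodule
structure $a\cdot\xi\cdot b=a\xi\alpha_g(b)$. Let $X_g$ be its
restriction to an $N$--$N$ bimodule. For $J\le K$ we have
$L^2(R\rtimes J)=\bigoplus_{g\in J}X_g$.

\begin{lemma}\label{bh}
\begin{enumerate}
\item[(1)] $\dim_\C\Hom(X_g,X_{g'})=|\{(h,h')\in H\times H: hgh'=g'\}|$.
\item[(2)] $R\rtimes J$ is central if and only if $HJH\cap K=J$. In
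particular $R$ is central.
\item[(3)] $R^{H_1}$ is central if and only if $H_1$ is normal in $H$.
\item[(4)] Every irreducible subbimodule $Z$ of $X_g$ has
$\dim Z\ge|HgH|/|H|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota={}_NL^2(R)_R$, and write relative tensor products by
juxtaposition. Then $X_g=\iota L_g\bar\iota$ and
$\bar\iota\iota\cong\bigoplus_{h\in H}L_h$. Also $\iota L_h\cong\iota$
for $h\in H$, so $X_g$ depends only on $HgH$ up to isomorphism.

Ad (1): The $L_g$ are irreducible and mutually inequivalent. By Frobenius
reciprocity,
\[
\Hom(X_g,X_{g'})\cong\Hom(\bar\iota\iota L_g\bar\iota\iota,L_{g'})
\cong\bigoplus_{h,h'\in H}\Hom(L_{hgh'},L_{g'}).
\]

Ad (2): By (1), the condition says that $\bigoplus_{g\in J}X_g$ and
$\bigoplus_{g\in K\setminus J}X_g$ have no sector in common.

Ad (3): Since $e_R$ is central, $R^{H_1}$ is central if and only if its
Jones projection is central in $\End(X_1)$. This algebra is the group
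algebra $\C H$, and the projection is $|H_1|^{-1}\sum_{h\in H_1}h$.

Ad (4): The $R$--$R$ bimodule $\bar\iota Z\iota$ has dimension
$|H|\dim Z$. For every $\gamma\in HgH$ we have
$\Hom(\bar\iota Z\iota,L_\gamma)\cong\Hom(Z,X_\gamma)\ne0$. So
$\bar\iota Z\iota$ contains $|HgH|$ inequivalent irreducible bimodules of
dimension one.
\end{proof}

\section{Counting commuting intermediate subfactors}

\subsection{Closed sets and their bases}

We first isolate the combinatorial structure used in the proof.

\begin{definition}\label{system}
A \emph{cancellative closure system} consists of a finite set $\Sigma$,
an element $0\in\Sigma$, a binary operation $\circ$ on $\Sigma$, and a
family of subsets of $\Sigma$, called closed, with the following
properties.
\begin{enumerate}
\item[(a)] $\Sigma$ is closed, intersections of closed sets are closed,
and every closed set contains $0$.
\item[(b)] For all $x,y\in\Sigma$, a closed set which contains two entries
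of the triple $(x,y,x\circ y)$ contains the third.
\end{enumerate}
\end{definition}

The operation need not be associative. We write $\gen{x_1,\dots,x_d}$ for
the smallest closed set containing $x_1,\dots,x_d$. The \emph{rank} of a
closed set $S$ is the least $d$ such that $S=\gen{x_1,\dots,x_d}$ for
some $x_1,\dots,x_d$. An ordered generating tuple of this least length is
a \emph{basis} of $S$.

Given a tuple $(x_1,\dots,x_d)$ and a nonempty set
$I=\{i_1<\dots<i_t\}\subset\{1,\dots,d\}$, put
\[
x_I=(\cdots(x_{i_1}\circ x_{i_2})\circ\cdots)\circ x_{i_t}.
\]
We also put $x_\emptyset=0$.

\begin{lemma}\label{exchange}
Let $(x_1,\dots,x_d)$ be a basis of a closed set $S$.
\begin{enumerate}
\item[(1)] If $i\in I$, then replacing $x_i$ by $x_I$ gives a basis of
$S$.
\item[(2)] The $2^d$ elements $x_I$ are distinct, and
$x_I\in\gen{x_j:j\in I}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a) and (b), $x_I\in\gen{x_j:j\in I}$. Let $i\in I$, and let $T$ be a
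closed set containing $x_j$ for all $j\in I\setminus\{i\}$. We claim that
\begin{equation}\label{iff}
x_I\in T\iff x_i\in T.
\end{equation}
This is trivial if $|I|=1$. Otherwise let $l=\max I$ and
$I'=I\setminus\{l\}$, so that $x_I=x_{I'}\circ x_l$. If $i=l$, then
$x_{I'}\in T$, and (\ref{iff}) follows from (b). If $i\ne l$, then
$x_l\in T$. So by (b), $x_I\in T$ if and only if $x_{I'}\in T$, and we
conclude by induction on $|I|$.

Ad (1): The closed set generated by the new tuple lies in $S$. It
contains $x_i$ by (\ref{iff}), so it equals $S$.

Ad (2): Put $S_i=\gen{x_j:j\ne i}$. Since $S$ has rank $d$, we have
$x_i\notin S_i$. Hence $x_I\in S_i$ if and only if $i\notin I$. Thus
$x_I$ determines $I$.
\end{proof}

\begin{proposition}\label{gauss}
In a cancellative closure system with $|\Sigma|=r$, every closed set has
rank at most $\log_2r$. For $0\le d\le\log_2 r$, the number of closed
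sets of rank $d$ is at most
\[
\prod_{i=0}^{d-1}\frac{r-2^i}{2^d-2^i}.
\]
The total number of closed sets is at most
$\G(r)<c\,r^{\frac14\log_2r}$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{exchange}(2). There is
exactly one closed set of rank $0$, so let $d\ge1$.

Fix a closed set $S$ of rank $d$. Let $0\le i<d$, and suppose that
$(x_1,\dots,x_i)$ extends to a basis $(x_1,\dots,x_d)$ of $S$. There are
$2^d-2^i$ subsets $I$ of $\{1,\dots,d\}$ not contained in
$\{1,\dots,i\}$. For each of them choose $j\in I$ with $j>i$, replace
$x_j$ by $x_I$, and move this entry to position $i+1$. By Lemma
\ref{exchange}, this gives $2^d-2^i$ distinct elements $y$ such that
$(x_1,\dots,x_i,y)$ extends to a basis of $S$. Therefore $S$ has at least
$\prod_{i<d}(2^d-2^i)$ bases.

Now consider all $d$-tuples which are bases of some closed set of rank
$d$. If $(x_1,\dots,x_d)$ is such a tuple, then $x_{i+1}$ lies outside
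$\gen{x_1,\dots,x_i}$. This set has at least $2^i$ elements by Lemma
\ref{exchange}(2). So there are at most $\prod_{i<d}(r-2^i)$ such tuples.
Since a basis determines its closed set, the bound for rank $d$ follows.

Put $\ell=\log_2r$ and $\gamma=\prod_{j\ge1}(1-2^{-j})$. Since
$\prod_{i<d}(2^d-2^i)>\gamma\,2^{d^2}$, we get
\[
\G(r)<\gamma^{-1}\sum_{d\ge0}2^{d\ell-d^2}
\le\gamma^{-1}2^{\ell^2/4}\sum_{d\in\Z}2^{-(d-\ell/2)^2}.
\]
By Poisson summation, the periodic function
$\theta\mapsto\sum_{d\in\Z}2^{-(d-\theta)^2}$ has positive Fourier
coefficients. It is therefore largest at $\theta=0$, as noted in
\cite{PS}. This gives the constant (\ref{constant}).
\end{proof}

\subsection{The upper bound in Theorem \ref{count}}\label{upper}

Let $p_x$, $x\in\Sigma$, be the minimal projections of $\B$, so that
$|\Sigma|=r$. The projection $e_N$ is minimal in $N'\cap M_1$. Hence it
is one of the $p_x$, and we call its label $0$. Write $M(x)=M(p_x)$ and
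$w(x)=w(p_x)$. For $S\subset\Sigma$ put $M(S)=\bigoplus_{x\in S}M(x)$.

Call $S$ closed if $M(S)$ is an intermediate subfactor. The closed sets
correspond bijectively to the intermediate subfactors $P$ with
$e_P\in\B$. Condition (a) of Definition \ref{system} holds because
$M(S\cap T)=M(S)\cap M(T)$.

Call a triple $(x,y,z)$ \emph{linked} if there are $a\in M(x)$,
$b\in M(y)$ and $v\in M(z)$ with $\tr(v^*ab)\ne0$.

\begin{lemma}\label{linked}
For all $x,y\in\Sigma$ there is a $z$ such that $(x,y,z)$ is linked. A
closed set which contains two entries of a linked triple contains the
third.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{nonzero}, since
$M=\bigoplus_zM(z)$.

Let $S$ be closed and $P=M(S)$. If $M(t)$ is not orthogonal to $P$, then
$t\in S$. Choose $a,b,v$ as above. The number $\tr(v^*ab)$ is the inner
product of $ab$ with $v$. It is also the inner product of $b$ with
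$a^*v$, and of $a$ with $vb^*$. Now use that $P$ is a $*$-algebra. If
$x,y\in S$, then $ab\in P$, so $z\in S$. If $x,z\in S$, then $a^*v\in P$,
so $y\in S$. If $y,z\in S$, then $vb^*\in P$, so $x\in S$.
\end{proof}

For each pair $(x,y)$, choose $x\circ y$ so that $(x,y,x\circ y)$ is
linked. We obtain a cancellative closure system, and Proposition
\ref{gauss} gives the inequalities of Theorem \ref{count}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(1)] Let $r$ be the number of irreducible summands of
${}_NL^2(M)_N$, counted with multiplicity. A family of intermediate
subfactors whose Jones projections commute has at most $\G(r)$ members.
\item[(2)] There are at most $\G(k)$ central intermediate subfactors.
\item[(3)] If $N'\cap M_1$ or $M'\cap M_2$ is abelian, there are at most
$\G(D)$ intermediate subfactors.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take a maximal abelian $*$-subalgebra $\B$ containing $e_N$ and
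the given projections. Its dimension is $r$. For (2), take the center.
For (3), apply (2) to $N\subset M$ or to $M\subset M_1$. These two
inclusions have anti-isomorphic lattices, and
$\dim(M'\cap M_2)=D$.
\end{proof}

\subsection{The case of equality}

Suppose that $M=N\rtimes\F_2^s$ and $r=2^s$. Then $\B=N'\cap M_1$ by
dimension. The intermediate subfactors correspond to the subspaces of
$\F_2^s$, so there are $\G(r)$ of them.

Conversely, suppose that $r\ge4$ and that there are $\G(r)$ closed sets.
Then there are exactly $(r-1)(r-2)/6$ closed sets of rank two. Each has
at least six bases, and each such basis is an ordered pair of distinct
nonzero elements. Therefore:
\begin{enumerate}
\item[(i)] every ordered pair of distinct nonzero elements of $\Sigma$ is
a basis of a closed set of rank two;
\item[(ii)] every closed set of rank two has exactly six bases.
\end{enumerate}
By (i), $\gen x=\{0,x\}$ for $x\ne0$. So $P_x=N+M(x)$ is an intermediate
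subfactor with $[P_x:N]=1+w(x)$.

Let $x,y$ be distinct and nonzero, and let $(x,y,z)$ be linked. By Lemma
\ref{linked}, $z\notin\{0,x,y\}$, and any two of $x,y,z$ generate
$\gen{x,y}$. By (ii), these pairs account for all bases of $\gen{x,y}$.
So $z$ is unique, that is, $M(x)M(y)\subset M(z)$. The same argument for
the pair $(x,z)$ gives $M(x)M(z)\subset M(y)$. Lemma \ref{square},
applied to $P_x,P_y$ and to $P_x,P_z$, now yields
\[
w(x)w(y)\le w(z),\qquad w(x)w(z)\le w(y).
\]
Hence $w(x)\le1$. A proper subfactor has index at least $2$, so
$[P_x:N]=2$.

By Goldman's theorem \cite{Gol}, $M(x)=Nu_x$ for a unitary $u_x$ which
normalizes $N$ and satisfies $u_x^2=1$. Put $u_0=1$. Since
$u_xu_y\in Nu_z$, the classes of the $u_x$ modulo the unitaries of $N$
form a group of order $r$ and exponent two. So $M=\bigoplus_xNu_x$ is the
crossed product of $N$ by an outer cocycle action of this group. The
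$2$-cocycle of such an action of a finite group on a $II_1$ factor is a
coboundary \cite{Sut}. Hence $M$ is an ordinary crossed product, and
Theorem \ref{count} is proved.

\subsection{Large relative indices}

The bound improves when no relative index is small. The next proof adapts
the tree argument of \cite{PS}. The one change, which eliminates the
index, is to begin with a summand of largest dimension.

\begin{proposition}\label{large}
Let $\B$ and $r$ be as in Theorem \ref{count}, and let $\lambda\ge2$.
Suppose that $[Q:P]\ge\lambda$ whenever $P\subsetneq Q$ are intermediate
subfactors with $e_P,e_Q\in\B$. Then the number of $P$ with $e_P\in\B$ is
at most $c\,r^{1+\frac14\log_\lambda r}$.
\end{proposition}

\begin{proof}
We keep the notation of \S\ref{upper}, and put
$w(S)=\sum_{x\in S}w(x)$. If $S$ is closed, then $w(S)=[M(S):N]$.

Given a closed set $S$, choose $x_0\in S$ with $w(x_0)$ maximal. Put
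$t=w(S)/w(x_0)$ and $j=\lfloor\log_\lambda t\rfloor$. Choose
$x_1,\dots,x_j$ at random as follows, where $T_i=\gen{x_0,\dots,x_i}$.
If $T_i\ne S$, then $x_{i+1}$ is uniform in $S\setminus T_i$. This set
has at least $t(1-w(T_i)/w(S))$ elements. If $T_i=S$, then $x_{i+1}$ is
uniform in $S$, which has at least $t$ elements.

We always reach $T_j=S$, since otherwise
$w(S)\ge\lambda^{j+1}w(x_0)$. If $d$ is the first index with $T_d=S$,
then $w(T_i)/w(S)\le2^{-(d-i)}$ for $i<d$. So every outcome has
probability at most $(\gamma t^j)^{-1}$, where
$\gamma=\prod_{i\ge1}(1-2^{-i})$. Thus $S$ has at least
$\gamma\lambda^{j^2}$ generating tuples of length $j+1$.

There are $r^{j+1}$ tuples of that length. With $\ell=\log_\lambda r$,
the number of closed sets is therefore at most
\[
\gamma^{-1}\sum_{j\ge0}r^{j+1}\lambda^{-j^2}
\le\gamma^{-1}r\,\lambda^{\ell^2/4}\sum_{j\in\Z}2^{-(j-\ell/2)^2}
\le c\,r^{1+\ell/4}.\qedhere
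\]
\end{proof}

If $\lambda\ge r^\varepsilon$, this is the polynomial bound
$c\,r^{1+1/(4\varepsilon)}$. The factor $r$ cannot be removed. Indeed,
the $(r-1)$-fold iterated wreath product of $\Sym(n)$ is a permutation
group of rank $r$. Its block systems form a chain of $r$ elements with
all steps of index $n$, and $n$ is arbitrary.

\section{A negative answer to Question \ref{wallc}}

Fix integers $a,s\ge1$ and put $q=2^a$. Let $A$ be the additive group of
$\F_q$, and let $H=\F_q^\times$. Let $V$ be an elementary abelian group
of order $2^s$, written multiplicatively. Form the wreath product
$W=H^V\rtimes V$, and identify $H$ with the factor of $H^V$ indexed by
$1\in V$.

Since $H$ is abelian, multiplying the coordinates defines a homomorphism
$\pi:W\to H$ which is trivial on $V$ and is the identity on $H$. Let
\[
\Gamma=A\rtimes W,\qquad (b,f)(b',f')=(b+\pi(f)b',ff').
\]
The subgroup $K=\{(b,v):b\in A,\ v\in V\}$ is the direct product
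$A\times V$, and $H\cap K=1$. We consider
\[
N=R^H\subset M=R\rtimes K,\qquad [M:N]=(q-1)q\,2^s.
\]

\begin{lemma}\label{sectors}
For this subfactor, $k=q\,2^s$ and $D=q(q+2^s-2)$. For $J\le K$, the
intermediate subfactor $R\rtimes J$ is central if and only if $J\cap A$
is trivial or equal to $A$.
\end{lemma}

\begin{proof}
For $h,h'\in H$ we have
\[
h\,(b,v)\,h'=\big(hb,\ h\cdot(vh'v^{-1})\cdot v\big).
\]
This lies in $K$ exactly when $h\cdot(vh'v^{-1})=1$ in $H^V$. If
$v\ne1$, the two factors lie in different coordinates, so the condition
is $h=h'=1$. If $v=1$, the condition is $h'=h^{-1}$, and the product is
$(hb,1)$.

The group $H$ acts freely and transitively on $A\setminus\{0\}$. So
Lemma \ref{bh}(1) gives the following decomposition of
$L^2(M)=\bigoplus_{g\in K}X_g$.
\begin{itemize}
\item The $q(2^s-1)$ bimodules $X_g$ with $g\notin A$ are irreducible and
mutually inequivalent.
\item The $q-1$ bimodules $X_g$ with $1\ne g\in A$ are irreducible and
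all equivalent.
\item $X_1$ is a sum of $q-1$ inequivalent irreducible bimodules, because
$\End(X_1)=\C H$ is abelian.
\end{itemize}
No sector occurs in two of these three groups. Hence
\[
k=q(2^s-1)+1+(q-1),\qquad D=q(2^s-1)+(q-1)^2+(q-1).
\]

The same computation shows that $HgH\cap K=\{g\}$ for $g\in K$, unless
$g$ is a nontrivial element of $A$. In that case $HgH\cap K$ consists of
all nontrivial elements of $A$. The last assertion now follows from Lemma
\ref{bh}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{wall}]
For each of the $q^s$ homomorphisms $\phi:V\to A$, let
\[
J_\phi=\{(\phi(v),v):v\in V\}.
\]
These are distinct complements of $A$ in $K$. By Lemma \ref{sectors},
each $R\rtimes J_\phi$ is central.

Let $P$ be a central intermediate subfactor which strictly contains
$R\rtimes J_\phi$. Since $P\supset R$, we have $P=R\rtimes J$ with
$J\supsetneq J_\phi$. Then $J\cap A$ is nontrivial, so $J\supset A$ by
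Lemma \ref{sectors}. Hence $J=K$. Thus every $R\rtimes J_\phi$ is maximal
central.

Now take $a=s=m$. Then $k=4^m$, $D=2k-2^{m+1}$ and
$[M:N]<8^m=k^{3/2}$, while $q^s=2^{m^2}=k^{\frac14\log_2k}$.
\end{proof}

\begin{remark}
In terms of the index $n$, these examples have more than
$n^{\frac19\log_2n}$ maximal central intermediate subfactors. The linear
inequality already fails for $q=4$ and $s=3$. There the index is $96$ and
$D=40$, and there are $64$ subfactors $R\rtimes J_\phi$.
\end{remark}

\begin{remark}
For $a\ge2$, the subfactor $R\rtimes J_\phi$ is not maximal among all
intermediate subfactors. It is properly contained in $R\rtimes J$ for any
subgroup $J\supset J_\phi$ of index two in $K$. So Theorem \ref{wall}
does not give new counterexamples to Conjecture 1.1 of \cite{Xg} as
stated there.
\end{remark}

\section{The lattice structure of central intermediate subfactors}

In this section we prove Theorem \ref{lattice}. Let $L$ be a finite
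lattice with least element $\hat0$ and greatest element $\hat1$.

\subsection{The group $K$}

By the theorem of Pudl\'ak and T\r{u}ma \cite{PT}, there is a lattice
embedding $a\mapsto\pi_a$ of $L$ into the lattice of partitions of a
finite set $\Omega$. After replacing $\Omega$ by the set of blocks of
$\pi_{\hat0}$, we may assume that $\pi_{\hat0}$ is the partition into
points.

Let $Y_a\le\Sym(\Omega)$ consist of the permutations which preserve each
block of $\pi_a$. Then $Y_a\cap Y_b=Y_{a\wedge b}$. By considering
transpositions we see that $Y_a$ and $Y_b$ generate $Y_{a\vee b}$. Choose
$t$ with $2^t>2|L|$, and let $K_a$ be the direct product of $t$ copies of
$Y_a$. Put $K=K_{\hat1}$. Then $a\mapsto K_a$ is a lattice embedding of
$L$ into the subgroup lattice of $K$, and $K_{\hat0}=1$.

For $g\in K$, let $\tau(g)$ be the least $a\in L$ with $g\in K_a$. We
call it the \emph{type} of $g$.

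\begin{lemma}\label{types}
A subgroup $J\le K$ is a union of fibres of $\tau$ if and only if
$J=K_a$ for some $a\in L$.
\end{lemma}

\begin{proof}
The group $K_a=\{g:\tau(g)\le a\}$ is such a union.

For the converse, let $b\in L$. An element of $K_b$ whose type is not $b$
lies in some $K_{b'}$ with $b'<b$. Each of these subgroups has index at
least $2^t$ in $K_b$. So more than half of the elements of $K_b$ have
type $b$, and they generate $K_b$.

If $J$ is a union of fibres, it follows that $K_{\tau(g)}\le J$ for every
$g\in J$. Hence $J$ is generated by these subgroups. Thus $J=K_a$ with
$a=\bigvee_{g\in J}\tau(g)$.
\end{proof}

\subsection{The groups $H$ and $\Gamma$}

\begin{lemma}\label{gamma}
There is a finite group $\Gamma$ containing $K$ and a nonabelian simple
subgroup $H$ with the following properties.
\begin{enumerate}
\item[(1)] $H\cap K=1$.
\item[(2)] For $g,g'\in K$, we have $HgH=Hg'H$ if and only if
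$\tau(g)=\tau(g')$.
\item[(3)] $|HgH|>|H||K|$ for every $g\in K\setminus\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_0=\prod_{a\in L}\Sym(K/K_a)$. Let $H_0\le\Gamma_0$ be the
product of the stabilizers of the trivial cosets. Since $K_{\hat0}=1$,
the actions on the coset spaces embed $K$ in $\Gamma_0$, and
$K\cap H_0=1$.

In a symmetric group, the permutations which move a given point form a
single double coset of its stabilizer, if there are any. So $g,g'\in K$
lie in the same double coset of $H_0$ exactly when they belong to the
same subgroups $K_a$. This means that $\tau(g)=\tau(g')$.

Embed $H_0$ in a nonabelian simple alternating group $H$ with
$[H:H_0]>|K|$. Form the amalgamated free product
\[
\Lambda=\Gamma_0*_{H_0}H.
\]
We check (1)--(3) in $\Lambda$. Since $H\cap\Gamma_0=H_0$, we get (1).
This also gives (2) for $g=1$, the only element of type $\hat0$.

Let $g\in K\setminus\{1\}$, so that $g\in\Gamma_0\setminus H_0$. Suppose
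that $h,h'\in H$ are not both in $H_0$. Then $hgh'$ has a reduced
expression of length at least two, so it is not in $\Gamma_0$. Hence
$HgH\cap K=H_0gH_0\cap K$, which proves (2). It also follows that at most
$|H_0|$ pairs $(h,h')$ satisfy $hgh'=g$. So
$|HgH|\ge|H|^2/|H_0|>|H||K|$, which is (3).

An amalgamated free product of two finite groups is residually finite
\cite{Bau}. Let $\Gamma$ be a finite quotient of $\Lambda$ into which the
finite set $HKH$ injects. Properties (1)--(3) involve only equalities
between elements of $HKH$, so they hold in $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{lattice}}

Let $N=R^H\subset M=R\rtimes K$ be the subfactor of \S\ref{bhsec} for the
groups of Lemma \ref{gamma}. It is irreducible, hyperfinite and of finite
depth.

By Lemmas \ref{bh}(2), \ref{gamma}(2) and \ref{types}, the central
intermediate subfactors which contain $R$ are exactly the $R\rtimes K_a$
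with $a\in L$. They form a sublattice, isomorphic to $L$, of the lattice
of all intermediate subfactors. None of them equals $N$.

It remains to show that a central $P$ which does not contain $R$ equals
$N$. The intersection $P\cap R$ is central and is properly contained in
$R$. Since $H$ is simple, Lemma \ref{bh}(3) gives $P\cap R=N$. So
$e_Pe_R=e_N$, and Lemma \ref{square} gives
\[
[P:N]\le[M:R]=|K|.
\]
Suppose that $P\ne N$. Let $Z$ be an irreducible subbimodule of
$L^2(P)\ominus L^2(N)$. It is orthogonal to $L^2(R)=X_1$, so it is
isomorphic to a subbimodule of $X_g$ for some $g\in K\setminus\{1\}$.
Lemmas \ref{bh}(4) and \ref{gamma}(3) give
\[
[P:N]\ge\dim Z\ge|HgH|/|H|>|K|,
\]
a contradiction.\qed

\appendix
\section{Subgroups and fusion subcategories}

Proposition \ref{gauss} can be applied without any operator algebras.

\begin{corollary}\label{groups}
Let $G$ be a group, and let $H$ be a subgroup with $r<\infty$ double
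cosets. At most $\G(r)<c\,r^{\frac14\log_2r}$ subgroups of $G$ contain
$H$. Equivalently, a transitive permutation group of rank $r$ has at most
$\G(r)$ invariant partitions.
\end{corollary}

\begin{proof}
Let $\Sigma=H\backslash G/H$ and $0=H$. Call a set of double cosets
closed if its union is a subgroup. Choose a representative $g_x$ of each
$x\in\Sigma$, and put $x\circ y=Hg_xg_yH$. A subgroup which contains two
of $g_x$, $g_y$, $g_xg_y$ contains the third. So Proposition \ref{gauss}
applies.
\end{proof}

Since $r\le[G:H]$, this contains the bound $c\,n^{\frac14\log_2n}$ of
\cite[Cor. 1.2]{PS}. For $H=1$ it contains the bound of \cite{FS}.

\begin{corollary}\label{fusion}
A fusion category with $r$ isomorphism classes of simple objects has at
most $\G(r)$ fusion subcategories.
\end{corollary}

\begin{proof}
Let $\Sigma$ be the set of classes of simple objects, and let $0$ be the
class of the unit. Call a subset closed if it is the set of simple
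objects of a fusion subcategory. Let $x\circ y$ be any simple summand $z$
of $x\otimes y$. By Frobenius reciprocity, $x$ occurs in
$z\otimes\bar y$ and $y$ occurs in $\bar x\otimes z$. So condition (b) of
Definition \ref{system} holds, and Proposition \ref{gauss} applies.
\end{proof}

For $r=2^s$ both bounds are attained, by the group $\F_2^s$ with $H=1$
and by the category of $\F_2^s$-graded vector spaces. Together with
Corollary \ref{cor}(3), this suggests the following.

\begin{question}
Does every irreducible subfactor of finite index have at most $\G(D)$
intermediate subfactors?
\end{question}

\end{document}
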